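# Curves of curvature zero and the lattice discrepancy of certain three-dimensional bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the lattice points in the body $|u_1|^{mk}+(|u_2|^k+|u_3|^k)^m\le x^{mk}$, for large $x$ and arbitrary fixed reals $k>2$, $m\ge1$. The contribution of the curves of Gaussian curvature zero is evaluated explicitly, leaving an error $O(x^{98/69+\varepsilon})$ for all $m$ and $k$. This improves a theorem of Krätzel and Nowak throughout its range. We also show that their remainder has the exact order $x^{3/2-1/(mk)}$ in mean square.

## 1. Introduction

The lattice discrepancy of a compact body $\mathcal B\subset\mathbb R^3$ is the difference $\#(x\mathcal B\cap\mathbb Z^3)-\operatorname{vol}(\mathcal B)x^3$. For smooth convex bodies of positive curvature, Guo [5] lowered Hlawka's exponent $3/2$ to $231/158=1.462\ldots$. For bodies of revolution satisfying a nondegeneracy condition, Chamizo [2] reached $11/8+\varepsilon$. Where the curvature vanishes, secondary main terms may appear; see Krätzel [12], [13], Nowak [17], and Chamizo and Raboso [3]. Upper bounds for related bodies in all dimensions are due to Guo and Jiang [6].

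This paper deals with the bodies
$$\mathcal B=\{u\in\mathbb R^3:\ |u_1|^{a}+(|u_2|^k+|u_3|^k)^m\le1\},\qquad a=mk,$$
where $k>2$ and $m\ge1$ are fixed reals. Let $A_{m,k}(x)=\#(x\mathcal B\cap\mathbb Z^3)$, and define $\mathcal R(x)$ by
$$A_{m,k}(x)=\operatorname{vol}(\mathcal B)x^3+\mathcal F_1(x)x^{2-2/a}+\mathcal F_2(x)x^{2-1/a-1/k}+\mathcal R(x).\tag{1.1}$$
The periodic functions $\mathcal F_1,\mathcal F_2$ come from the six flat points. With $C_b=2\Gamma(1+1/b)(b/2\pi)^{1/b}$, they are
$$\mathcal F_1(x)=\frac{4\Gamma^2(1/k)\Gamma(1+2/a)}{\pi k\,\Gamma(2/k)}\Big(\frac a{2\pi}\Big)^{2/a}\sum_{n\ge1}\frac{\sin(2\pi nx-\frac\pi a)}{n^{1+2/a}},$$
$$\mathcal F_2(x)=\frac{4C_aC_k}\pi\sum_{n\ge1}\frac{\sin(2\pi nx-\frac\pi{2a}-\frac\pi{2k})}{n^{1+1/a+1/k}}.$$
For $m>1$ and $a\ge7/3$, Krätzel and Nowak [14] proved that, apart from logarithmic factors,
$$\mathcal R(x)\ll x^{37/25}+x^{\frac{339}{208}-\frac{131}{104a}}+x^{\frac{339}{208}-\frac{235}{208k}}.\tag{1.2}$$
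We know of no later improvement. The last two terms bound the contribution of the three curves in which $\partial\mathcal B$ meets the coordinate planes, and along which the curvature vanishes.

We shall evaluate this contribution. For $b>2$ put $b'=b/(b-1)$ and
$$h_b=h_b(i,j)=(i^{b'}+j^{b'})^{1/b'},\qquad c_b(i,j)=(b-1)^{-1/2}(ij)^{b'/2-1}h_b^{1/2-b'}.$$
With $\tau=(1-1/k)/(a-1)$, define
$$\mathcal G_1(x)=\frac{4C_a}\pi\sum_{i,j\ge1}c_k(i,j)\,h_k^{-1/a}\sin\Big(2\pi h_kx-\frac\pi4-\frac\pi{2a}\Big),$$
$$\mathcal G_2(x)=\frac{8C_k}\pi\sum_{i,j\ge1}c_a(i,j)\,j^{-1/k}\Big(\frac j{h_a}\Big)^{\tau}\sin\Big(2\pi h_ax-\frac\pi4-\frac\pi{2k}\Big).$$
Both series converge when summed over expanding squares (see Section 4).

**Theorem 1.** *For fixed reals $k>2$, $m\ge1$, and every $\varepsilon>0$,*
$$\mathcal R(x)=\mathcal G_1(x)\,x^{3/2-1/a}+\mathcal G_2(x)\,x^{3/2-1/k}+\mathcal R^*(x),$$
*where*
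$$\mathcal R^*(x)\ll x^{98/69+\varepsilon}\qquad\text{and}\qquad\int_X^{2X}\mathcal R^*(x)^2\,dx\ll X^{3+\varepsilon}.$$

**Theorem 2.** *Under the same hypotheses,*
$$\mathcal R(x)\ll x^{98/69+\varepsilon}+x^{\frac{339}{208}-\frac{1861}{1456a}+\varepsilon}.$$
*In particular, $\mathcal R(x)\ll x^{98/69+\varepsilon}$ if $mk\le6.1$.*

**Theorem 3.** *Under the same hypotheses, there is a constant $D_{m,k}>0$ such that*
$$\int_0^X\mathcal R(x)^2\,dx\sim D_{m,k}X^{4-2/a}.$$
*Moreover, $\mathcal R(x)=\Omega_-\big(x^{3/2-1/a}(\log x)^{1/4-1/(2a)}\big)$.*

**Remarks.** We have $98/69=1.4202\ldots$, whereas the exponent in (1.2) ranges from $1.48$ to $1.6298\ldots$. Since $131/104=1834/1456$, Theorem 2 saves a power of $x$ over (1.2) for every pair $m,k$.

For large $a$ this last saving is small, because bounding $\mathcal G_1$ pointwise is a planar lattice point problem. Proposition 2 is therefore stated for a general planar exponent. We insert Huxley's [11]; for recent refinements of his method see [16], [7], [1].

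Theorem 3 suggests the conjecture $\mathcal R(x)\ll x^{3/2-1/a+\varepsilon}$, and shows that the $\varepsilon$ cannot be dropped. We prove the conjecture only in mean square. For $a\ge138/11$ the pointwise bound would follow from Hardy's conjecture for arcs of Lamé curves; see the end of Section 4.

As in [14], we cut the body into Lamé discs. As in Chamizo [2], we then apply Weyl differencing in the axial frequency. The other two frequencies enter only through a norm. Its values are not square roots of integers, as they are in [2], but they are well spaced by a theorem of Robert and Sargos [19]. We can therefore replace this norm by a continuous variable between two differencing steps. The second step is in the spirit of [18].

## 2. Auxiliary results

We write $e(w)=\exp(2\pi\sqrt{-1}\,w)$ and $\psi(w)=w-[w]-\frac12$. In ranges of summation, $n\sim M$ means $M\le n<2M$. Implied constants may depend on $m,k,\varepsilon$, and $\varepsilon$ may change from line to line. Stationary phase is used in the form of [10, Theorem 7.7.5].

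**Lemma 1.** *Let $b>2$ and $s\ge0$ be fixed, let $\rho(u)=(1-|u|^b)^{1/b}$, and put*
$$I_{b,s}(\xi,\zeta)=\int_{-1}^1\rho(u)^s\,e(\xi u+\zeta\rho(u))\,du.$$
*Uniformly in $\xi,\zeta>0$, with $h=h_b(\xi,\zeta)$,*

**(A)** $\ I_{b,s}(\pm\xi,\zeta)=\zeta\,c_b(\xi,\zeta)\,(\zeta/h)^{s/(b-1)}e(h-\frac18)+O(1/\xi)$,

**(B)** $\ I_{b,s}(0,\zeta)=C_b\,\zeta^{-1/b}e(\zeta-\frac1{4b})+O(1/\zeta)$.

**Proof.** (A) The phase $f=\xi u+\zeta\rho$ is concave, and $f'=\xi-\zeta(u/\rho)^{b-1}$ for $u>0$. At the stationary point $u_0=(\xi/h)^{b'-1}$ we have
$$\rho=(\zeta/h)^{b'-1},\qquad f=h,\qquad|f''|^{-1/2}=\zeta c_b(\xi,\zeta).$$
Put $\ell=\min(u_0,1-u_0)$, and note that $(\log(u/\rho))'=1/(u(1-u^b))$. For $|u-u_0|\le\ell/2$ this gives $|f''|\asymp\xi/\ell$ and $f^{(r)}\ll\xi\ell^{1-r}$. In the same range, $(\rho^s)^{(r)}\ll\ell^{-r}$.

For $|u-u_0|\ge\ell/4$ we have $|f'|\gg\xi$, so after a smooth partition this range contributes $O(1/\xi)$. In the remaining part put $u=u_0+\ell t$. If $\xi\ell\ge1$, stationary phase gives the main term with an error $O(\ell/(\xi\ell))$. If $\xi\ell<1$, this part and the main term are both $O(1/\xi)$.

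(B) The substitution $t=1-\rho$ turns the integral into
$$2e(\zeta)\int_0^1\big((bt)^{1/b-1}+g(t)\big)e(-\zeta t)\,dt,$$
with $g$ of bounded variation. Omitting $g$ and extending the integral to infinity costs $O(1/\zeta)$. What remains is a gamma integral. ∎

We shall use the standard inequality
$$\frac1X\int_{-2X}^{2X}\Big|\sum_n a_ne(\lambda_nt)\Big|^2dt\ll\sum_{|\lambda_n-\lambda_{n'}|\le1/X}|a_na_{n'}|,\tag{2.1}$$
whose two sides have the same order if all $a_n\ge0$.

**Lemma 2.** *Let $b>2$, $K\ge1$, $\Delta>0$. Sum over pairs for which $h=h_b(i,j)$ and $h^*=h_b(i^*,j^*)$ lie in $[K,2K)$. Then*
$$\sum c_b(i,j)\ll K^{1/2},\qquad\sum_{|h-h^*|\le\Delta}c_b(i,j)c_b(i^*,j^*)\ll K^\varepsilon(K^{-1}+\Delta).$$

**Proof.** The first bound is immediate. Put $q=b'$ and $\Delta_1=\Delta K^{q-1}$. By (2.1), the second sum is
$$\ll K^{1-2q}\,\Delta_1\int_{|t|\le2/\Delta_1}\Big|\sum_{i\le2K}i^{q/2-1}e(ti^q)\Big|^4dt.$$
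By Robert and Sargos [19, Theorem 2], the inequality $|i_1^q+i_2^q-i_3^q-i_4^q|\le\Delta_1$ has $\ll J^\varepsilon(J^2+\Delta_1J^{4-q})$ solutions with all $i_r\sim J$. Split the inner sum dyadically and use (2.1) again. The range $i\sim J$ contributes $\ll K^{1-2q+\varepsilon}(J^{2q-2}+\Delta_1J^q)$, which suffices since $J\le2K$. ∎

**Lemma 3.** *Let $N\ge1$, and let $f$ be real and smooth with $|f^{(r)}|\asymp\lambda$ on an interval of length at most $N$. Then the sum of $e(f(n))$ over this interval is*

**(A)** $\ \ll N\lambda^{1/2}+\lambda^{-1/2}$, *if $r=2$;*

**(B)** $\ \ll N\lambda^{1/6}+N^{1/2}\lambda^{-1/6}$, *if $r=3$;*

**(C)** $\ \ll N^{1+\varepsilon}\big(\lambda^{1/R}+N^{-1/R}+N^{-2/R}\lambda^{-2/(rR)}\big)$, *if $r\ge3$ and $R=r(r-1)$.*

**Proof.** See [20, Theorems 5.9 and 5.11] and Heath-Brown [9, Theorem 1]. ∎

Let $\nu$ denote counting measure on $\mathbb Z$ minus Lebesgue measure. Then $\nu([-y,y])=-2\psi(y)$. For $f$ of compact support, $|\int f\,d\nu|$ is at most the total variation of $f$.

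Call $\beta>0$ *admissible* if, for every $b>2$,
$$\sum_{n\in\mathcal I}\psi\big((r^b-n^b)^{1/b}\big)\ll r^{\beta+\varepsilon}$$
uniformly for $r\ge1$ and intervals $\mathcal I\subset[2^{-1/b}r,r]$.

**Lemma 4.** *The exponent $131/208$ is admissible. If $\beta$ is admissible and $b>2$, then uniformly in $r,s\ge0$,*
$$(\nu\otimes\nu)\{|t_1|^b+|t_2|^b\le r^b,\ |t_2|\le s\}\ll(1+r)^{\beta+\varepsilon}.$$

**Proof.** The first assertion is essentially Kuba's [15]; compare [14, (5.1)]. We use the following case of Huxley [11, Proposition 3]. Suppose that $T^{0.45}\le M\ll T^{1/2}$, and that on an interval of length $M$,
$$|f^{(j)}|\asymp TM^{-1-j}\quad(j=1,2,3),\qquad|f'f'''-3f''^2|\asymp T^2M^{-6}.$$
Then $\sum\psi(f(n))\ll T^{131/416+\varepsilon}$ over any subinterval.

For $f(t)=(r^b-t^b)^{1/b}$ and $r-t\sim M$, the derivative conditions hold with $T=r^{1-1/b}M^{1+1/b}\le rM$. For the last of them, note that $f$ is its own inverse, so that $f'f'''-3f''^2=-f'^5\cdot(f'''\circ f)$. If $M<T^{0.45}$, then $T\le r^{20/11}$, and van der Corput's classical bound $O(T^{1/3})$ suffices.

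Now let $s\ge2^{-1/b}r$. The part of the disc with $|t_2|>s$ has measure $-4\int_{(s,r]}\psi(f)\,d\nu$. This is $O((1+r)^{\beta+\varepsilon})$, since the Lebesgue integral is $O(1)$ by the monotonicity of $|f'|\ge1$. The same holds with $t_1$ in place of $t_2$, and centred rectangles have measure $O(1)$. Each set in the lemma is obtained by adding and subtracting boundedly many such pieces. ∎

## 3. Preparation of the estimate

For $I\subset\{1,2,3\}$, let $E_I(x)$ be the measure of $x\mathcal B$, taken with $\nu$ in the coordinates belonging to $I$ and Lebesgue measure in the others. Then
$$A_{m,k}(x)=\operatorname{vol}(\mathcal B)x^3+E_1+2E_2+G+E,\qquad G:=E_{23}+2E_{12},\quad E:=E_{123}.\tag{3.1}$$

Fix a smooth even function $\varphi\ge0$, supported in $[-1,1]$, with $\hat\varphi\ge0$ and $\hat\varphi(0)=1$. For $0<\delta\le1$ put $\phi_n=\hat\varphi(\delta n)$. The convolution $\nu_\delta$ of $\nu$ with $\delta^{-1}\varphi(t/\delta)$ has density $\sum_{n\ne0}\phi_ne(nt)$, and its total variation on $[-x,x]$ is $O(x)$. We write $E_I^\delta$ for $E_I$ with $\nu$ replaced by $\nu_\delta$.

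Although $E$ is not monotone, it can be recovered from $E^\delta$ with the usual loss.

**Lemma 5.** *For large $x$ and a suitable constant $C$,*
$$E^\delta(x-2\delta)-C(x^2\delta+x)\le E(x)\le E^\delta(x+2\delta)+C(x^2\delta+x).$$

**Proof.** Let $\chi_y$ be the indicator function of $y\mathcal B$, and let $\chi_y^\delta$ be its convolution with $\prod_j\delta^{-1}\varphi(t_j/\delta)$. Put $f=\pm(\chi^\delta_{x\pm2\delta}-\chi_x)$. Since $[-\delta,\delta]^3\subset2\delta\mathcal B$, we have $0\le f\le1$, and $f$ vanishes outside the shell
$$\Sigma=(x+4\delta)\mathcal B\setminus(x-4\delta)\mathcal B.$$
By convexity, $f$ has variation at most 4 on every line. We must show that $\int f\,d\nu^{\otimes3}\ge-C(x^2\delta+x)$.

Let $\ell_j(t)$ be the length of the intersection of $\Sigma$ with the line through $t$ parallel to the $j$-th axis. For $i\ne j$, this length first increases and then decreases with $|t_i|$. Indeed, it has the form $g(z+\Delta)-g(z)$, where $z$ decreases with $|t_i|$, $\Delta\ge0$ is independent of $t_i$, and $g$ vanishes up to some point and is concave and increasing beyond it.

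Hence $\min(1,\ell_j)$ has bounded variation in each variable. Comparing sums with integrals, we get
$$\iint\min(1,\ell_j)\,d|\nu|\,d|\nu|\ll\operatorname{vol}(\Sigma)+x\ll x^2\delta+x,\tag{3.2}$$
where the integration is over the two variables other than $t_j$.

Let $\Omega_j$ be the set where $j$ is the least index with $\ell_j\ge1$. It meets each line parallel to the $j$-th axis in $O(1)$ intervals. Integrating first in $t_j$, we see that the integral of $f$ over $\Omega_j$ is bounded by a constant times (3.2).

On the remaining set all $\ell_j$ are less than 1. There we expand $\nu^{\otimes3}$ into eight terms. The term with three counting measures is nonnegative. Every other term has Lebesgue measure in some coordinate $t_j$, and so is bounded by (3.2). ∎

We turn to the Fourier expansions. The section of $x\mathcal B$ at height $t_1$ is the Lamé disc $\mathcal D_r:\ |t_2|^k+|t_3|^k\le r^k$, with $r=(x^a-|t_1|^a)^{1/a}$. For $j\ge1$, the integral of $e(it_2+jt_3)$ over $\mathcal D_r$ equals $\frac r{\pi j}\Im I_{k,0}(ri,rj)$. By Lemma 1, uniformly in $r>0$ and $i,j\ge1$,
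$$\iint_{\mathcal D_r}e(\pm it_2\pm jt_3)\,dt=\frac{r^{1/2}}\pi c_k(i,j)\sin\Big(2\pi rh_k-\frac\pi4\Big)+O\Big(\frac1{ij}\Big),\tag{3.3}$$
$$\iint_{\mathcal D_r}e(\pm jt_2)\,dt=\frac{C_k\,r^{1-1/k}}{\pi j^{1+1/k}}\sin\Big(2\pi rj-\frac\pi{2k}\Big)+O\Big(\frac1{j^2}\Big).\tag{3.4}$$

Suppose that $\log(1/\delta)\ll\log x$. Sum these formulas with the weights $\phi_i\phi_j$, respectively $\phi_j$, and integrate with respect to $dt_1$ or $d\nu_\delta(t_1)$. The error terms contribute $O(x\log^2x)$. The main terms lead to the integrals $I_{a,1/2}$ and $I_{a,1-1/k}$, to which Lemma 1 applies again.

From (3.4) and Lemma 1(B), letting $\delta\to0$, we get $2E_2=\mathcal F_2(x)x^{2-1/a-1/k}+O(x)$. Also $E_1=\mathcal F_1(x)x^{2-2/a}+O(x)$, by [14, (2.3) and (3.5)]. Therefore
$$\mathcal R(x)=G(x)+E(x)+O(x).\tag{3.5}$$

Let $\mathcal G_1^\delta,\mathcal G_2^\delta$ be the series $\mathcal G_1,\mathcal G_2$ with the factors $\phi_i\phi_j$ inserted. Combining (3.3) with Lemma 1(B), and (3.4) with Lemma 1(A), we obtain
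$$E_{23}^\delta=x^{3/2-1/a}\mathcal G_1^\delta(x)+O(x\log^2x),\qquad2E_{12}^\delta=x^{3/2-1/k}\mathcal G_2^\delta(x)+O(x).\tag{3.6}$$

Finally, put $p=a/(a-1)$, $N=h_k(i,j)$ and $h=(n^p+N^p)^{1/p}$. For $\delta\gg1/x$, formula (3.3) and Lemma 1(A) give
$$E^\delta(x)=-\frac{8x}{\pi\sqrt{a-1}}\sum_{n,i,j\ge1}\phi_n\phi_i\phi_j\,c_k(i,j)\,\frac{n^{p/2-1}N^{p-1/2}}{h^{3p/2-1}}\cos(2\pi xh)+O(x\log^2x).\tag{3.7}$$
Here the second application of Lemma 1 costs $O(x^{1/2}\delta^{-1/2}\log x)$, by Lemma 2.

## 4. Evaluation of the term $G(x)$

**Proposition 1.** *For $x\ge1$, the series $\mathcal G_1,\mathcal G_2$ converge locally uniformly and are $O(x^{1/2})$. For large $x$,*
$$G(x)=x^{3/2-1/a}\mathcal G_1(x)+x^{3/2-1/k}\mathcal G_2(x)+O(x\log^2x).$$

**Proof.** Let $b=k$ or $b=a$, according to the series. Consider a dyadic box in which one variable is $\sim J$ and the other is $\sim K$, with $J\le K$. Put $\eta=(J/K)^{b'}$. In this box $c_b\asymp(\eta K)^{1/2}/(JK)$, and the remaining weight is $O(K^{-\tau})$, since $\tau\le1/a\le1/k$.

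The second derivative of $xh_b$ in the variable of size $J$ is $\asymp x\eta K/J^2$. By Lemma 3(A) and partial summation, any rectangle inside the box contributes
$$\ll K^{-\tau}\frac{(\eta K)^{1/2}}J\Big((x\eta K)^{1/2}+\frac J{(x\eta K)^{1/2}}\Big)\ll x^{1/2}K^{-\tau}.$$
This proves the first assertion. Inserting $1-\phi_i\phi_j$ gives a further factor $\min(1,\delta K)$. Hence $\mathcal G_r-\mathcal G_r^\delta\ll x^{1/2}\delta^{\tau/2}$ for $r=1,2$.

The length of a chord of $x\mathcal B$ parallel to an axis changes by $O(x\delta^{1/a})$ when the chord is moved by $O(\delta)$. Thus $E_I-E_I^\delta\ll x^3\delta^{1/a}$ if $I$ has two elements. Now use (3.6) with $\delta=x^{-C}$ and $C$ large. ∎

**Proposition 2.** *If $\beta$ is admissible and $\frac{37}{60}\le\beta\le\frac{131}{208}$, then*
$$G(x)\ll x^{4/3}+x^{1+\beta-\frac{30\beta-1}{14a}+\varepsilon}.$$

**Proof.** We first bound the increments of $G$. Put $g(z,s)=((z+s^a)^{1/m}-s^k)^{1/k}$. The chord of $x\mathcal B$ above $(t_1,t_2)$ has length $2g(x^a-|t_1|^a-|t_2|^a,|t_2|)$. Hence
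$$E_{12}(x)=2\int_0^{x^a}\iint_{|t_1|^a+|t_2|^a\le w}g_z(x^a-w,|t_2|)\,d\nu(t_1)\,d\nu(t_2)\,dw.$$

We have $g(z,s)=z^{1/a}g(1,sz^{-1/a})$. For $r\ge1$, the function $(s\partial_s)^rg(1,s)$ is $O(\min(s^k,s^{1-m}))$ if $m>1$, and vanishes if $m=1$. So the supremum and the total variation in $s$ are $O(z^{1/a-1})$ for $g_z$, and $O(z^{1/a-2})$ for $g_{zz}$.

Let $x\le y\le x+1$ and $\Delta=y^a-x^a$. Lemma 4 and partial integration in $|t_2|$ give
$$E_{12}(y)-E_{12}(x)\ll x^{\beta+\varepsilon}\int_0^\infty\min(z^{1/a-1},\Delta z^{1/a-2})\,dz\ll x^{\beta+\varepsilon}\Delta^{1/a}.$$
The same argument applies to $E_{23}$, with $g=z^{1/a}$ and Lamé discs of exponent $k$. Therefore, for $Y\ge1$,
$$G(x)=\int G(x+t/Y)\varphi(t)\,dt+O\big(x^{1+\beta+\varepsilon}(xY)^{-1/a}\big).\tag{4.1}$$

By Proposition 1, up to $O(x\log^2x)$, this average is obtained by inserting the factor $\hat\varphi(h_b/Y)$ into the two series. Choose $Y=x^{15(2\beta-1)/14}$, so that $x^{1/4}\le Y\le x^{0.28}$. Only boxes with $K\le Yx^\varepsilon$ matter. The trivial bound for the contribution of a box is
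$$x^{3/2}(\eta K)^{1/2}(xJ)^{-1/a}\ll x(xK)^{1/2-1/a}.\tag{4.2}$$
This suffices if $a<3$, so let $a\ge3$.

Call $n$ the variable of size $K$ and $j$ the other one, and put $\zeta=(j/h_b)^{b'}\asymp\eta$. Then $\zeta$ is bounded away from 1, and $n\partial_n\zeta=-b'\zeta(1-\zeta)$. By induction,
$$\partial_n^rh_b=h_b\,n^{-r}\zeta P_r(\zeta)\qquad(r\ge2),$$
where $P_r$ is a polynomial of degree less than $r$ with $P_r(0)\ne0$.

Put $T=xK\eta$, so that $K^2\le x/K\le T\le xK$. Apply Lemma 3(C) to the sum over $n$, with $r=4$ if $T\le K^3$ and $r=6$ otherwise. Away from the zeros of $P_r$ we have $\lambda=TK^{-r}$, and (4.2) is multiplied by
$$O\big(x^\varepsilon(K^{-1/30}+x^{1/30}K^{-1/6})\big).$$
Near a zero of multiplicity $s<r$, split dyadically into intervals of length $uK$ on which $\lambda=u^sTK^{-r}$, leaving $O(1)$ integers. All three terms in Lemma 3(C) then carry positive powers of $u$, so the same bound holds.

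Since $a\ge3$, the resulting estimate is nondecreasing in $K$. At $K=Y\ge x^{1/4}$ it is
$$\ll x^{1+\varepsilon}(xY)^{1/2-1/a}Y^{-1/30}=x^{1+\beta+\varepsilon}(xY)^{-1/a}.$$
Together with (4.1), this proves the proposition. ∎

If $\beta=1/2$ were admissible, (4.1) with $Y=1$ would give $G(x)\ll x^{3/2-1/a+\varepsilon}$. With Theorem 1, this is the conditional statement made in the introduction.

## 5. Estimation of the triple exponential sum

Let $1\le M\le K$ be powers of 2. We split the sum in (3.7) into blocks in which $n\sim M$, and in which $N\sim K$ if $K>M$, while $N<2K$ if $K=M$. Put
$$T=xK,\qquad\mu=M/K,\qquad\eta=\mu^p,\qquad\alpha(n)=(n/K)^p,\qquad y=(N/K)^p.$$
Then $xh=T(y+\alpha(n))^{1/p}$, and $\mu^2\le\eta\le\mu$ because $1<p<2$. The points $y$ lie in $\mathcal Y=[1,4]$ if $K>M$, and in $\mathcal Y=[0,4]$ if $K=M$.

Let $\sigma$ be the measure which, for each pair $(i,j)$ of the block, places the mass $K^{-p}N^{p-1/2}c_k(i,j)$ at $y$. Its total mass is $O(1)$. If $\mathcal Y$ is divided into intervals $\mathcal J$ of length $\asymp\Delta$, then
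$$\sum_{\mathcal J}\sigma(\mathcal J)^2\ll K^\varepsilon(K^{-2}+\Delta).\tag{5.1}$$
Indeed, by Lemma 2 the part of $\sigma$ with $N\sim K_1\le K$ gives
$$\ll K^{-2p+\varepsilon}K_1^{2p-1}(K_1^{-1}+\Delta K^pK_1^{1-p}),$$
and Cauchy's inequality combines the $O(\log 2K)$ parts.

By partial summation in $n$, a block contributes to (3.7) at most a constant times
$$\frac{T\eta^{1/2}}M\max_{\mathcal I}\int|S(y)|\,d\sigma(y),\qquad S(y)=\sum_{n\in\mathcal I}e\big(T(y+\alpha(n))^{1/p}\big),\tag{5.2}$$
where $\mathcal I$ runs over the subintervals of $[M,2M)$.

**Proposition 3.** *Let $Q=x^{40/69}$. If $K\le Q$, then (5.2) is $O(x^{2+\varepsilon}/Q)$.*

**Proof.** Put
$$W=Q^2/x=x^{11/69},\qquad\kappa=K/Q,\qquad H=[W^2\kappa^2\eta],\qquad L=[WH].$$
We have $T\eta^{1/2}=(x^2/Q)W\kappa\eta^{1/2}$. The trivial estimate therefore suffices if $H<2$. We assume $H\ge2$, and must show that
$$\int|S|^2\,d\sigma\ll x^\varepsilon M^2/H.\tag{5.3}$$
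With $Z=T\eta H/M$ and $v=W^3/Q=x^{-7/69}$, the definitions give
$$\kappa^2\eta\ge W^{-2},\qquad H\le L\le vM,\qquad1\le Z\le xH\le WK^2.\tag{5.4}$$

*Step 1. Passage to a continuous variable.* The Weyl–van der Corput inequality [4, Lemma 2.5] gives $|S|^2\ll M^2/H+(M/H)|V|$, where
$$V(y)=\sum_{0<d<H}\Big(1-\frac dH\Big)\sum_{n,\,n+d\in\mathcal I}e(P_{n,d}(y)),$$
$$P_{n,d}(y)=T\big((y+\alpha(n+d))^{1/p}-(y+\alpha(n))^{1/p}\big).$$
Note that $\partial_n^r\partial_y^sP_{n,d}\ll ZM^{-r}$.

On an interval $\mathcal J$ of length $\asymp1/Z$ we have $\max|V|^2\ll Z\int_{\mathcal J}(|V|^2+|V'/Z|^2)\,dy$. Hence, by Cauchy's inequality, (5.1) and (5.4),
$$\Big(\int|V|\,d\sigma\Big)^2\ll x^\varepsilon W\int\big(|V|^2+|V'/Z|^2\big)\,\omega(y)\,dy.\tag{5.5}$$
Here $\omega\ge0$ is a fixed smooth function, equal to 1 on $\mathcal Y$ and supported within distance $\frac12$ of $\mathcal Y$. On its support, $z=y+\alpha(n)$ lies in $[\frac12,\frac{17}2]$.

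Apply the Weyl–van der Corput inequality to $V$ and to $V'/Z$, shifting $n$ by $l$ with $|l|<L$ and keeping the sum over $d$ inside. Integrate over $y$ before taking absolute values. The integral in (5.5) is then bounded by two expressions of the form $O(M\mathcal T/L)$, where
$$\mathcal T=\sum_{0\le l<L}\ \sum_{0<d,d'<H}\Big|\sum_nI(n,l,d,d')\Big|,$$
$$I=\int w(n,y)\,e(\Psi)\,dy,\qquad\Psi=P_{n+l,d'}-P_{n,d}.$$
Here $n$ runs over a subinterval of $[M,2M)$. The weight $w$ contains the factor $\omega$ and satisfies $\partial_n^r\partial_y^sw\ll M^{-r}$, uniformly in $l,d,d'$. We shall prove that
$$\mathcal T\ll HM\log^2x.\tag{5.6}$$
Since $L\asymp WH$, this gives $\int|V|\,d\sigma\ll x^\varepsilon M$, and (5.3) follows.

*Step 2. The integrals.* Put $\gamma=1/a=1-1/p$ and
$$B_1=\alpha(n+d)-\alpha(n),\qquad B_2=\alpha(n+l)-\alpha(n),\qquad B=B_1B_2,$$
$$A=\alpha(n+l+d')-\alpha(n+l)-\alpha(n+d)+\alpha(n).$$
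Then $A,B_1,B_2\ll v$. With $\Phi(z)=z^{1/p}$, we have exactly
$$\frac\Psi T=A\int_0^1\Phi'(z+B_1+B_2+tA)\,dt+B\int_0^1\!\!\int_0^1\Phi''(z+t_1B_1+t_2B_2)\,dt_1dt_2.$$
Thus
$$\Psi=\frac Tp\Big(Az^{-\gamma}(1+r_1)-\gamma Bz^{-\gamma-1}(1+r_2)\Big),\tag{5.7}$$
where $r_1,r_2$ are fixed analytic functions of $(z,A,B_1,B_2)$ which vanish for $A=B_1=B_2=0$. For $l\ge1$, (5.4) shows that
$$TB\asymp\Lambda:=T\eta^2dl/M^2\ge x\eta\,dl/K\ge dl.$$

If $r_1,r_2$ are omitted, the derivative of (5.7) is a constant multiple of $Tz^{-\gamma-2}(Az-(1+\gamma)B)$. Call $(n,l,d,d')$ *stationary* if $l\ge1$ and $\frac1{10}\le A/B\le4$. In all other cases $|\Psi'|\asymp T(|A|+B)$, and integration by parts gives
$$I\ll\big(1+T(|A|+B)\big)^{-1}.\tag{5.8}$$

In the stationary case, $\Psi/(TB)$ has a single critical point in $[\frac15,16]$. It is nondegenerate and equals $(1+\gamma)B/A+O(v)$. By stationary phase, up to an error of the size (5.8),
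$$I=\Lambda^{-1/2}g(n)e(F(n)),\qquad F=c\,TA^{1+\gamma}B^{-\gamma}(1+r_3).\tag{5.9}$$
Here $c>0$ depends only on $a$, and $r_3$ is an analytic function of $(A/B,A,B_1,B_2)$ which vanishes when its last three arguments do. The amplitude $g$ is the value of $w$ at the critical point, times a smooth function of these four arguments. In particular, $g=0$ unless $\frac19\le A/B\le\frac72$.

We now sum the bounds (5.8). For fixed $n,l,d$, the quantity $TA$ increases by $\gg T\eta/M\ge x/W^2$ when $d'$ increases by 1. So all values of $d'$ but one contribute $O(W^2x^{-1}\log x)$ together. The exceptional value contributes $O(1)$ if $l=0$, and $O(1/(dl))$ otherwise. Since $LW^2\le W^5<x$, the total is $O(HM\log^2x)$.

*Step 3. The sum over $n$.* Fix $l\ge1$, $d$ and $d'$, and put $s=d'-d$ and $M_1=\eta M$. By Taylor's formula,
$$A=pK^{-p}n^{p-2}\tilde A(n),\qquad\tilde A(n)=sn(1+r_4)+(p-1)dl(1+r_5),$$
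$$B=p^2K^{-2p}n^{2p-2}\,dl\,(1+r_6),$$
where the $j$-th derivatives of $r_4,r_5,r_6$ in $n$ are $O(vM^{-j})$ for $j\ge0$.

At a stationary $n$ we have $\tilde A\asymp\eta\,dl$. This forces
$$s\ll dl/M.\tag{5.10}$$
If $\eta$ is below a sufficiently small constant $\eta_0$, it also forces $|s|\asymp dl/M$, and then $|\tilde A'|\asymp dl/M$ throughout $[M,2M]$. So for every $\eta$, the stationary $n$ lie in an interval of length $O(M_1)$.

On the stationary set, $(A/B)^{(j)}\ll M_1^{-j}$, $g\ll1$ and $g'\ll1/M_1$. The support of $g$ can therefore be covered by $O(1)$ intervals of length $O(M_1)$ consisting of stationary points. On each of them we remove $g$ by partial summation.

Since $(p-2)(1+\gamma)-(2p-2)\gamma=-1$, formula (5.9) becomes
$$F(n)=C\,\tilde A(n)^{1+\gamma}\,n^{-1}(1+r_7)\asymp\Lambda,\qquad r_7^{(j)}\ll vM_1^{-j},$$
with $C$ independent of $n$. Put $t=sn/\tilde A\ll1/\eta$. Then $n\tilde A'/\tilde A=t+O(v/\eta)$, and $n^j\tilde A^{(j)}/\tilde A\ll v/\eta$ for $j=2,3$. Hence
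$$F'''=Fn^{-3}\big(\mathcal C(t)+O(v\eta^{-3})\big),$$
where
$$\mathcal C(t)=-\gamma(1-\gamma^2)t^3-3\gamma(1+\gamma)t^2+6(1+\gamma)t-6.$$
This cubic has a negative leading coefficient, $\mathcal C(0)<0$, and $\mathcal C(1)=\gamma(1-\gamma)(2-\gamma)>0$. So it has three simple real roots, none equal to 0 or 1.

*Case 1: $\eta\le\eta_0$.* Here $|t|\asymp1/\eta$ is large, and $|F'''|\asymp\Lambda M_1^{-3}$.

*Case 2: $\eta>\eta_0$.* Here $t=t_0+O(v)$, where $t_0=sn/(sn+(p-1)dl)$ is monotone and satisfies $nt_0'=t_0(1-t_0)$. We discard the $O(vM+1)$ integers for which $\mathcal C(t_0)\ll v$. The rest splits into intervals of length $O(uM)$ on which $|F'''|\asymp u\Lambda M^{-3}$, with $O(1)$ intervals for each dyadic $u\le1$.

In both cases Lemma 3(B) gives
$$\Lambda^{-1/2}\sum_ng(n)e(F(n))\ll M_1^{1/2}\Lambda^{-1/3}+M_1\Lambda^{-2/3}+(vM_1+1)\Lambda^{-1/2}.\tag{5.11}$$

*Step 4. Summation over the shifts.* By (5.10), there are $\ll1+HL/M\ll W^5/Q$ values of $s$. In (5.11) the exponents of $dl$ exceed $-1$. Summing over $d$ and $l$ therefore gives at most a constant times $HL$ times the value at $d=H$, $l=L$. At that point,
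$$\Lambda\asymp QW^4\kappa^3\eta^4\mu^{-2},\qquad L\asymp W^3\kappa^2\eta,\qquad M=Q\kappa\mu.$$
The main terms (5.9) thus contribute to $\mathcal T/(HM)$ at most a constant times
$$\frac{W^{20/3}}{Q^{11/6}}\,\kappa^{1/2}(\eta\mu)^{1/6}+\frac{W^{16/3}}{Q^{5/3}}\Big(\frac{\mu^2}\eta\Big)^{2/3}+\frac{W^9}{Q^{5/2}}\,\kappa^{1/2}\mu+\frac{W^6}{Q^{5/2}}\,\kappa^{-1/2}\eta^{-1}.$$
Now $W=Q^{11/40}$, $\mu^2\le\eta$, and $\kappa^{-1/2}\eta^{-1}\le W^2$ by (5.4). So each of the four terms is at most 1. This proves (5.6), and with it the proposition. ∎

**Proof of Theorems 1 and 2.** By (3.5) and Proposition 1, $\mathcal R^*=E+O(x\log^2x)$. Take $\delta=x^\varepsilon/Q$. The blocks of (3.7) with $K>Q$ are negligible, by the rapid decay of $\hat\varphi$. Proposition 3 and Lemma 5 then give
$$E(x)\ll x^{2+\varepsilon}/Q=x^{98/69+\varepsilon}.$$

For the mean square over $[X,2X]$, take $\delta=1/X$. Only blocks with $K\le X^{1+\varepsilon}$ matter. For fixed $n$, two frequencies $K(y+\alpha(n))^{1/p}$ differ by at most $1/X$ only if their values of $y$ differ by $O(1/(KX))$. Apply (2.1) and (5.1) for each $n$, and then Minkowski's inequality. The root mean square of a block is
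$$\ll X^{1+\varepsilon}K\big(K^{-2}+(KX)^{-1}\big)^{1/2}\ll X^{1+2\varepsilon}.$$
With Lemma 5, this completes the proof of Theorem 1.

Theorem 2 follows from (3.5), the bound for $E$, and Proposition 2 with $\beta=131/208$. ∎

## 6. The order of the remainder

**Proof of Theorem 3.** By (2.1) and Lemma 2, any subset of the terms of $\mathcal G_1$ or $\mathcal G_2$ with $h_b\sim K$ has root mean square $O(K^{\varepsilon-\tau})$ on $[1,X]$, uniformly in $X\ge2$. So both series are limits in mean square of their partial sums, uniformly in $X$. It follows that $\mathcal G_2$ has bounded mean square, and that
$$\lim_{X\to\infty}\frac1X\int_1^X\mathcal G_1(x)^2dx=D:=\frac{8C_a^2}{\pi^2}\sum_\lambda\lambda^{-2/a}\Big(\sum_{h_k(i,j)=\lambda}c_k(i,j)\Big)^2,\qquad0<D<\infty.$$
Here $\lambda$ runs over the distinct values of $h_k$.

If $m>1$, the term with $\mathcal G_2$ in Theorem 1 is of lower order in mean square. If $m=1$, then $\mathcal G_2=2\mathcal G_1$. Since $4-2/a>3$, the term $\mathcal R^*$ is negligible in either case. Partial integration gives the asymptotic formula, with $D_{m,k}=D/(4-2/a)$ for $m>1$ and $D_{1,k}=9D/(4-2/k)$.

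For the $\Omega$-estimate we follow Hardy [8]. Let $Y$ be large, and let $C$ be a large constant. By Dirichlet's approximation theorem there is an $x$ with $Y\le\log x\ll Y^2$ such that $xh_k(i,j)$ lies within $\frac1{16}$ of an integer whenever $h_k\le CY$. For these terms the sine in $\mathcal G_1(x)$ is at most $-\sin(\pi/8)$.

Averaging over $x+t/Y$ with the weight $\varphi(t)$ inserts the factors $\hat\varphi(h_k/Y)\ge0$. The terms with $h_k\le CY$ then contribute at most $-cY^{1/2-1/a}$, with $c>0$ independent of $C$. By Lemma 2, the others contribute $O(C^{-1}Y^{1/2-1/a})$. For large $C$ we thus have
$$\int\mathcal G_1(x+t/Y)\varphi(t)\,dt\le-\frac c2\,Y^{1/2-1/a}.$$

The same average of $\mathcal G_2$ is $O(Y^{1/2})$, and for $m=1$ it is twice that of $\mathcal G_1$. In the sum in (3.7), the coefficients with $h\sim K$ add up to $O(K)$. So Lemma 5 with $\delta=1/x$ bounds the average of $E$ from above by $O(xY+x\log^2x)$. By (3.5) and Proposition 1,
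$$\int\mathcal R(x+t/Y)\varphi(t)\,dt\le-\frac c4\,x^{3/2-1/a}\,Y^{1/2-1/a}$$
for large $Y$. Since $Y\gg(\log x)^{1/2}$, the theorem follows. ∎
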